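# Exact solitons in a boson-fermion mixture at the third order of the interaction radius: existence criterion and the set of velocities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solitons of the full one-dimensional quantum hydrodynamic equations of a boson-fermion mixture. We find a sign condition under which the Korteweg–de Vries (KdV) soliton continues to an exact solution, and prove that it is also necessary for almost all interaction constants. On the fermion branch, a strong fermion-fermion interaction turns out to be insufficient for the soliton predicted earlier. In the energy-conserving model with positive dispersion, the same branch carries other exact solitons, which need no fermion-fermion interaction. For almost all mixtures they occur with every number of humps $N\ge2$, and the two-hump velocities obey an explicit quantization rule. The closure of the set of soliton velocities has Hausdorff dimension one.

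## I. Introduction

Quantum hydrodynamics at the third order of the interaction radius contains dispersive terms that are absent from the Gross–Pitaevskii (GP) approximation. Zezyulin, Andreev and Kuz'menkov [1] reduced these equations for a boson-fermion mixture to a KdV equation. They predicted solitons of a new type on both sound branches. On the fermion branch, their condition is a sufficiently strong fermion-fermion interaction.

The reduction was later extended to include pressure evolution [2], and a similar one is known for two condensates [3]. These calculations are formal. Rigorous results include the travelling waves of one weakly nonlocal condensate [4], and dark-bright solitons in which one component has no background [5].

With two nonzero backgrounds, a soliton of one branch can resonate with short waves. It is then an embedded solution [6], and its existence depends on terms beyond all orders of the KdV expansion. The closest work on this situation is the following.

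- Lombardi [7] studied the loss of single-hump solutions at the corresponding $0^2i\omega$ resonance.
- Mielke, Holmes and O'Reilly [8] found cascades of multi-hump orbits near a given homoclinic orbit, under a sign condition on the energy.
- Calvo and Akylas [9] constructed bound states of radiating solitons asymptotically.
- Jézéquel, Bernard and Lombardi [10] obtained multi-hump solutions with periodic tails at the Hamiltonian resonance. They left the existence of localized ones open.
- Baldomá, Giralt and Guardia [11] proved a sequence of two-round homoclinic orbits in the three-body problem, using a Stokes constant verified by computer.

We replace the conditions of [1] by a criterion for exact solutions (Theorem 1). We then determine what happens in the conservative model when the criterion fails (Theorems 2 and 3). We use the inner-equation method [12] and the return-map idea of [8, 11]. To our knowledge the results are new for the mixture, and the dimension statement is also new for the underlying resonance.

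Section II gives the model and Section III the criterion. Sections IV and V treat the fermion and boson branches, and Section VI summarizes.

## II. The model

For $j=b,f$ consider

$$\partial_tn_j+\partial_x(n_jv_j)=0,\tag{1}$$

$$m_j(\partial_t+v_j\partial_x)v_j+\partial_x\Big[\frac{\partial F}{\partial n_j}-\frac{\hbar^2\partial_x^2\sqrt{n_j}}{2m_j\sqrt{n_j}}-\sum_lB_{jl}\partial_x^2n_l\Big]=\lambda_j\frac{\partial_xn_j\,\partial_x^2n_j}{n_j},\tag{2}$$

where $B$ is symmetric and

$$F=-\tfrac12\Upsilon_{bb}n_b^2-\Upsilon_{bf}n_bn_f+\tfrac3{10}(3\pi^2)^{2/3}\Big(\frac{\hbar^2}{m_f}n_f^{5/3}+\Upsilon_{2ff}n_f^{8/3}\Big).$$

We call $B,\lambda,\Upsilon_{2ff}$ the third-order constants and consider three families.

- **The model of [1].** Here $B_{bb}=\Upsilon_{2bb}/8$, $B_{bf}=\Upsilon_{2bf}/2$, $B_{ff}=3\Upsilon_{2ff}/8$, $\lambda_b=3B_{bb}$ and $\lambda_f=-B_{ff}$. We read $\partial n_f^2/\partial x$ in Eq. (4) of [1] as $\partial_x^2n_f$, as dimensions require.
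- **The conservative model.** Here $\lambda=0$, while $B$ and $\Upsilon_{2ff}$ are arbitrary. Setting $\lambda=0$ changes neither the linear spectrum nor the KdV equation.
- **The GP approximation.** All third-order constants vanish.

Masses and background concentrations $n_{0j}>0$ are fixed. "Almost all mixtures" refers to Lebesgue measure on the interaction constants of any one of these families.

A *soliton* is a nonconstant solution depending on $x-Ut$ that tends exponentially, with its derivatives, to $n=n_0$, $v=0$. From now on $x$ denotes $x-Ut$. Equation (1) gives $v_j=U(1-n_{0j}/n_j)$, and one integration of (2) gives

$$[K(n)n'']_j=\frac{\partial W}{\partial n_j}+\Big(\frac{\hbar^2}{8m_jn_j^2}-\frac{\lambda_j}{2n_j}\Big)n_j'^2-w_j,\qquad w_j'=\frac{\lambda_jn_j'^3}{2n_j^2}.\tag{3}$$

Here $w\to0$ at infinity, $K(n)=\operatorname{diag}(\hbar^2/4m_jn_j)+B$, and

$$W=F(n)-F(n_0)-\nabla F(n_0)\cdot(n-n_0)-\frac{U^2}2\sum_j\frac{m_j(n_j-n_{0j})^2}{n_j}.$$

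If $\lambda=0$, then $w=0$ and $\frac12n'\cdot K(n)n'-W$ is a first integral.

Put $K=K(n_0)$, $H=F''(n_0)$ and $M=\operatorname{diag}(m_j/n_{0j})$. The sound velocities solve $\det(H-U_\pm^2M)=0$. As in [1], the larger root is the fermion branch and the smaller is the boson branch.

Let $U_0$ be the velocity of the branch under study and $U_1$ that of the other. Choose $e$ with $He=U_0^2Me$ and $e\cdot Me=1$, and define

$$d=e\cdot Ke,\qquad s=F_{fff}(n_0)\,e_f^3+3U_0^2\sum_j\frac{m_je_j^3}{n_{0j}^2},\qquad \Omega=\frac{(U_0^2-U_1^2)\,d\,\det M}{\det K}.\tag{4}$$

Thus $s$ is the third derivative of $W$ along $e$. Throughout we assume

$$U_0^2>0,\qquad U_0^2\ne U_1^2,\qquad d\,s\det K\ne0.$$

## III. Exact soliton solutions in the mixture

At $U=U_0$ the matrix $K^{-1}(H-U^2M)$ has the simple eigenvalues $0$ and $-\Omega$. For nearby $U$ denote them by $\kappa^2$ and $-k^2$. Then

$$U_0^2-U^2=d\kappa^2+O(\kappa^4),\qquad k^2=\Omega+O(\kappa^2).\tag{5}$$

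We use a small $\kappa>0$ as the parameter. The KdV soliton is

$$n-n_0\simeq-\frac{3d}{s}\,e\,q_0(x),\qquad q_0=\kappa^2\operatorname{sech}^2\frac{\kappa x}2.\tag{6}$$

The new type of [1] outruns its sound wave, so it corresponds to $d<0$.

Write $n-n_0=qE_1+yE_2$ in the eigenvectors of this matrix. Normalize $E_1=-(3d/s)e+O(\kappa^2)$ so that the coefficient of $q^2$ in $q''$ is $-3/2$. Call a soliton *single-humped* if, after a translation, $|q-q_0|\le\kappa^2/10$ on the whole line.

**Theorem 1.** The following holds in each of the three families.

(a) If $\Omega<0$, a single-humped soliton exists for every small $\kappa$. It differs from (6) by $O(\kappa^2q_0)$.

(b) For almost all mixtures with $\Omega>0$, no single-humped soliton exists for any sufficiently small $\kappa$.

### A. Coordinates

Put $p=q'$. The equation for $y$ is $y''=-k^2y+\gamma q^2+\ell(w)+\dots$, where $\ell$ is linear and the dots are the other nonlinear terms. With

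$$Z_\pm=y'\pm i\big[ky-(\gamma q^2+\ell(w))/k\big],$$

system (3) becomes

$$q'=p,\quad p'=\kappa^2q-\tfrac32q^2+f,\quad Z_\pm'=\pm ikZ_\pm+g_\pm,\quad w'=h.\tag{7}$$

It is analytic in the variables and in $\kappa^2$. It is reversible under

$$S(q,p,Z_+,Z_-,w)=(q,-p,-Z_-,-Z_+,w).$$

A solution that decays exponentially at $-\infty$ and reaches $p=y'=0$ is therefore a soliton, symmetric about that point.

Give $q,p,Z_\pm,w$ the weights $2,3,4,6$. The monomials of $f$, $g_\pm$ and $h$ have weights at least $6$, $5$ and $9$, respectively. In particular, reversibility excludes $qp$ from $f$. All these monomials have degree at least two, except for terms of $f$ linear in $w$.

### B. The solution leaving the background

Let $\Omega>0$. For complex $x$ put $\mu=|q_0|$ and $\nu=(\kappa^2+\mu)^{1/2}$. Fix a large $R$, independent of $\kappa$, and let

$$D=\{\operatorname{Re}x\le1,\ |\operatorname{Im}x|\le\pi/\kappa-R\}\cup\{\operatorname{Re}x\le-R,\ |\operatorname{Im}x|\le\pi/\kappa\}\cup(-\infty,2/\kappa].$$

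On $D$ we have $\nu\le C/R$.

**Lemma 1.** For small $\kappa$, system (7) has an analytic solution $\Gamma$ on $D$, with $n$ real on the real axis, such that

$$|q-q_0|\le C\mu\nu^2,\quad|p-q_0'|\le C\mu\nu^3,\quad|Z_\pm|\le C\mu^2,\quad|w|\le C\mu^2\nu^2.\tag{8}$$

*Proof.* At distance $|z|\lesssim1/\kappa$ from a pole $\pm i\pi/\kappa$ we have $\mu\asymp|z|^{-2}$ and $\nu\asymp|z|^{-1}$. Elsewhere $\mu\asymp\kappa^2e^{\kappa\operatorname{Re}x}$ and $\nu\asymp\kappa$. Hence, along horizontal rays in $D$,

$$\int_{-\infty}^x\mu^a\nu^b\le C\mu^a\nu^{b-1}\qquad(a\ge1,\ b\ge0).\tag{9}$$

The correction $q_1=q-q_0$ satisfies

$$q_1''-(\kappa^2-3q_0)q_1=f-\tfrac32q_1^2.$$

The homogeneous equation has the solutions $\phi_1=q_0'$ and $\phi_2=\phi_1\int_{\pm i\pi/\kappa}^x\phi_1^{-2}$, where we use the nearer pole. Their Wronskian is one, and the Volterra kernel built from them does not depend on the choice of pole.

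Scaling to $\kappa=1$ shows that $|\phi_1|\le\mu\nu$ and $|\phi_2|\le C/(\mu\nu^2)$. A derivative multiplies these bounds by $C\nu$. By (9), variation of constants from $-\infty$ takes a source $O(\mu^2\nu^2)$ to a solution $O(\mu^2)$ with derivative $O(\mu^2\nu)$.

Integrate the equations for $Z_\pm$ and $w$ from $-\infty$ as well. Their kernels have modulus one on horizontal rays. This defines a fixed-point map, which we consider in the weighted supremum norms given by (8).

Under (8), each monomial of weight $j$ in $f,g_\pm,h$ is $O(\mu^2\nu^{j-4})$. The only one of weight five is $qp$, and $|qp|\le4\mu^2\nu$ for large $R$. We obtain an invariant ball by choosing first the radius for $(Z,w)$, then the radius for $q_1$, and finally $R$.

A unit variation of $q_1$ changes $q$ and $p$ by $O(\nu^2)$ relative to their bounds. So the Lipschitz constants are:

- $O(R^{-2})$ from $q_1$ to $q_1$;
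- $O(1)$ from $(Z,w)$ to $q_1$;
- $O(R^{-1})$ from any variable to $(Z,w)$.

The second iterate of the map is a contraction. ∎

The unstable manifold of the origin is an analytic curve parametrized by $e^{\kappa x}$, and it depends analytically on $\kappa>0$. Its two real branches are $\Gamma(x)$ and $\Gamma^-(x)=\Gamma(x+i\pi/\kappa)$. By (8), $\Gamma^-$ reaches $q\approx-4/R^2$ at $x=-R$.

On $(-\infty,2/\kappa]$ we have $p=-\kappa q_0[\tanh(\kappa x/2)+O(\kappa^2)]$ along $\Gamma$, and $p'\approx-\kappa^4/2$ near $x=0$. Thus $p$ has a single zero $x_0=O(\kappa)$ there. Define the mismatch

$$\delta(\kappa)=y'(x_0).$$

It is analytic for small $\kappa>0$. If it vanishes, $\Gamma$ is a single-humped soliton.

### C. The size of the mismatch

Call a branch of a mixture *exceptional* if (3) with $U=U_0$ has an even solution, holomorphic at $z=\infty$, with

$$n-n_0=\frac{12d}{s}\,\frac{e}{z^2}+O(z^{-4}),\qquad w(\infty)=0.$$

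**Lemma 2.** Let $\Omega>0$. Then $|\delta|\le Ce^{-\pi k/\kappa}$ for small $\kappa$. If the branch is not exceptional, then also $|\delta|\ge C^{-1}e^{-\pi k/\kappa}$.

*Proof.* For $0\le t\le T=\pi/\kappa-R$, put

$$\Delta(t)=\Gamma(x_0+it)-S\Gamma(x_0-it).$$

This is a difference of two solutions, so $\dot\Delta=i(A+V(t))\Delta$, where $A$ is the linear part of (7) and $|V|\le C\mu$. Also $\Delta(0)=(0,0,2\delta,2\delta,0)$ and $\int_0^T|V|\,dt\le C/R$.

The propagator $e^{iAt}$ multiplies $Z_\pm$ by $e^{\mp kt}$ and is $O(1+t^2)$ on the other variables. Gronwall's inequality gives $e^{-kt}|\Delta(t)|\le C|\delta|$. Variation of constants then shows that the $Z_-$ component of $e^{-kT}\Delta(T)$ is $2\delta(1+O(1/R))$. Therefore

$$|\delta|\asymp e^{-kT}|\Delta(T)|.\tag{10}$$

Since $\Delta(T)$ is bounded, the upper bound follows.

The proof of Lemma 1 also applies at $\kappa=0$, with $q_0=-4/z^2$, $\phi_1\propto z^{-3}$ and $\phi_2\propto z^4$, on

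$$D_*=\{\operatorname{Re}z\le1,\ |\operatorname{Im}z|\ge R\}\cup\{\operatorname{Re}z\le-R\}.$$

It gives a solution $\Gamma_*$. This is the only solution with bounds of the form (8) on any leftward ray. Indeed, these bounds exclude the homogeneous terms $z^{-3},z^4,e^{\pm ikz},1$, so such a solution satisfies the integral equations.

By the Arzelà–Ascoli theorem and this uniqueness, $\Gamma(\pm i\pi/\kappa+z)\to\Gamma_*(z)$ on the rays $\operatorname{Im}z=\mp R$. Hence

$$\Delta(T)\to\Delta_*=\Gamma_*(-iR)-S\Gamma_*(iR).$$

If $\Delta_*=0$, then $\Gamma_*(z)$ and $S\Gamma_*(-z)$ agree on both components of $D_*\cap(-D_*)$. They join to a symmetric solution that is holomorphic outside a square and vanishes at infinity, so the branch is exceptional. Conversely, an exceptional solution equals $\Gamma_*$ by uniqueness, and then $\Delta_*=0$. The lower bound now follows from (10). ∎

**Lemma 3.** In each of the three families, almost no mixture has an exceptional branch.

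*Proof.* We may assume $\Upsilon_{bf}\neq0$ and rescale $e$ to $(1,t)$. This leaves $de/s$ unchanged. Then

$$H-U_0^2M=\beta\begin{pmatrix}t^2&-t\\-t&1\end{pmatrix},\qquad\beta=H_{ff}-U_0^2M_{ff},\qquad\Omega=-\frac{\beta d}{\det K}.$$

Use $U_0^2$, $t$ and the free third-order constants as parameters. They map polynomially to the same number of interaction constants, so null sets map to null sets.

Allow complex parameters with $\beta\,d\,s\det K\ne0$. This domain is connected, being the complement of an algebraic hypersurface. After rescaling $z$ to make $k=1$, the construction of $\Gamma_*$ holds with complex coefficients and is locally holomorphic in the parameters. The exceptional set is locally the zero set of $\Delta_*$. It is therefore either the whole domain or a proper analytic subset, whose real points have measure zero.

Suppose it is the whole domain. Set the third-order constants to zero, fix $U_0^2>0$ with $\beta\ne0$, and let $t$ be small. The exceptional solution is then jointly holomorphic in $1/z$ and $t$.

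At $t=0$ the species decouple. For $u=n_b-n_{0b}$ the first integral reads $u'^2=4m_bH_{bb}u^3/\hbar^2$. Thus the solution is

$$n_f=n_{0f},\qquad u=\eta_1z^{-2},\qquad\eta_1=\hbar^2/(m_bH_{bb})\ne0.$$

Differentiating the fermion equation, we find that $\eta=\partial_tn_f|_{t=0}$ satisfies

$$K_{ff}\eta''=\beta(\eta-\eta_1z^{-2}).$$

Its expansion $\sum_{j\ge1}\eta_jz^{-2j}$ must obey $\eta_{j+1}=2j(2j+1)(K_{ff}/\beta)\eta_j$. This series diverges, contradicting holomorphy at infinity. ∎

### D. Proof of Theorem 1

(a) This is the usual nonresonant persistence argument. Repeat the contraction of Lemma 1 on the real line, among functions with $\Gamma(-x)=S\Gamma(x)$.

The numbers $\pm ik$ are now real. Integrate each $Z_\pm$ from the end that gives a decaying kernel. Since $\kappa\ll|k|$, a source $O(\mu^2\nu)$ gives $Z_\pm=O(\mu^2\nu)$. The function $h$ is odd, so $w$ is even and decays at both ends.

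Solve for $q_1$ on $x\le0$ as before, add the multiple of $q_0'$ that makes $q_1'(0)=0$, and extend evenly. Since $q_0''(0)=-\kappa^4/2$, that multiple is $O(\kappa)$, which respects (8). The contraction estimates are unchanged.

(b) A single-humped soliton cannot follow $\Gamma^-$. Hence it equals both $\Gamma(x-x_1)$ and $S\Gamma(x_2-x)$ for some $x_1,x_2$.

Its values at $x_1$ and $x_2$ are $q=\kappa^2+O(\kappa^4)$, so closeness to $q_0$ gives $|x_1|,|x_2|<1/\kappa$. At $(x_2-x_1)/2$ the solution $\Gamma$ is fixed by $S$. This point must be $x_0$, and so $\delta=0$. Lemmas 2 and 3 exclude this for almost all mixtures. ∎

## IV. The fermion branch

On this branch $\Omega$ has the sign of $d\det K$. For the new type, $d<0$, the condition $\Omega<0$ means that $K$ is negative definite:

$$\Upsilon_{2ff}<-\frac{2\hbar^2}{3m_fn_{0f}},\qquad\Upsilon_{2bb}<-\frac{2\hbar^2}{m_bn_{0b}},\qquad\Upsilon_{2bf}^2<4K_{bb}K_{ff}.\tag{11}$$

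By Theorem 1, these conditions are sufficient, and for almost all mixtures necessary, for the soliton predicted in [1] to continue to an exact one. The figures of [1] use $m_bn_{0b}\Upsilon_{2bb}/\hbar^2=-10^{-4}$, which violates the second condition.

If $K$ is positive definite, as it is for weak third-order interactions, then $\Omega>0$. The single-humped soliton is generically absent, but other solitons exist. The next two theorems hold on either branch.

**Theorem 2.** Let $\lambda=0$, $\Omega>0$ and $\det K>0$.

(a) Unless $\delta\equiv0$, for every $N\ge2$ there are velocities tending to $U_0$ at which exact symmetric solitons exist with

$$n-n_0=-\frac{3d}{s}\,e\sum_{i=1}^Nq_0(x-x_i)+O(\kappa^4),\qquad x_{i+1}-x_i\ge c\kappa^{-2}.$$

If $\delta\equiv0$, a single-humped soliton exists for every small $\kappa$.

(b) In every neighbourhood of $U_0$, the closure of the set of soliton velocities has Hausdorff dimension one.

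(c) If the branch is not exceptional, and hence for almost all mixtures, then $\delta\not\equiv0$. For every large integer $l$ there is then a two-hump soliton with

$$U^2=U_0^2-\frac{d\,\Omega}{l}\Big[1+O\Big(\frac{\ln l}{\sqrt l}\Big)\Big].\tag{12}$$

**Theorem 3.** Let $\lambda=0$, $\Omega>0$ and $\det K<0$, and let the branch be non-exceptional. There is a constant $c>0$ such that, for all small $\kappa>0$, no soliton of any shape has $\sup|n-n_0|<c$.

### A. Passage from one hump to the next

Translate $\Gamma$ so that $x_0=0$, which preserves (8) on the real axis. Put $\Gamma^s(x)=S\Gamma(-x)$ and $Z=Z_+$, so that $y'=\operatorname{Re}Z$.

The vectors $E_1,E_2$ are $K$-orthogonal. After scaling $E_2$, a multiple of the first integral is

$$\mathcal E=p^2-\kappa^2q^2+\varepsilon|Z|^2+\mathcal E_3,\qquad\varepsilon=\operatorname{sign}\det K.\tag{13}$$

Here $\mathcal E_3$ has degree at least three. Comparison with (7) shows that its $q^3$ coefficient is $1+O(\kappa^2)$.

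Let $\Sigma$ be the section $p=0$, $\mathcal E=0$ near $\Gamma(0)$. There $\partial_q\mathcal E\approx\kappa^4$ and $\partial_Z\mathcal E=O(\kappa^4)$. So $a=Z-Z^s(0)$ is a coordinate on $\Sigma$. The point $\Gamma(0)$ has $a=2\delta$, and $y'=\operatorname{Re}a-\delta$ on $\Sigma$.

**Lemma 4.** Let $\varepsilon=1$, $r=|\delta|\ne0$ and $r\le|a|\le4r$. The orbit starting at $a$ reaches a nondegenerate minimum of $q$ after a distance $X$, with $Z=Z_{\min}$. It returns to $\Sigma$ after a further distance $X'$, at a point $\Phi(a)=2\delta+b$. There are no other extrema of $q$ on the way. Uniformly as $\kappa\to0$,

$$\kappa X,\ \kappa X'=\ln\frac{8\kappa^3}{|a|}+o(1),\tag{14}$$

$$Z_{\min}=ae^{ikX}(1+o(1)),\qquad b=ae^{ik(X+X')}(1+o(1)),\qquad\|D\Phi\|\le C/\kappa.\tag{15}$$

*Proof.* By Lemma 2, any positive power of $r$ absorbs powers of $1/\kappa$ and of $\ln(1/r)$. We compare the descending orbit with $\Gamma^s$ and the ascending orbit with $\Gamma$, in three zones. The estimates assume a deviation in $Z$ of at most $5r$ and show that this bound persists.

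*Upper zone: $q\ge q^s(1/\kappa)$.* Use the norm $\|\Delta\|=|\Delta q|+|\Delta p|/\kappa+|\Delta Z|$. The Jacobian of (7) is the rotation $ik\Delta Z$ plus an operator of norm $O(\kappa)$, whose $Z$ row is $O(\kappa^2)$. Over a distance $O(1/\kappa)$, variations stay bounded and $e^{-ikx}\Delta Z$ changes by $O(\kappa\|\Delta\|)$.

On both bounding sections, $\mathcal E=0$ gives $\|\Delta\|\le C|\Delta Z|$. Since $|p'|\asymp\kappa^4$ on $\Sigma$ and $|p|\asymp\kappa^3$ on the other section, the crossing points shift by $O(\|\Delta\|/\kappa^3)$. As $Z'=O(\kappa^4)$, this shift changes $Z$ by $O(\kappa\|\Delta\|)$. The derivative of the transition map is therefore $e^{ik/\kappa}+O(\kappa)$.

*Middle zone: $r^{3/4}\le q\le q^s(1/\kappa)$.* Define $\tau$ by $q=q^s(\tau)$. Here

$$|p^s|\asymp\kappa q,\qquad\partial_p\mathcal E=2p+O(q^2),\qquad\partial_Z\mathcal E=O(q^2+r).$$

Solving $\mathcal E=0$ for $p$ gives

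$$\partial_Zp=O\Big(\frac{q^2+r}{\kappa q}\Big),\qquad\frac p{p^s}=1+O(r^{1/3}).$$

The remaining equation is $dZ/d\tau=(p^s/p)(ikZ+g_+)$, with $ikZ+g_+=O(q^2+r)$. The $Z$ derivative of its right side is

$$ik+O\Big(q+r^{1/3}+\frac{(q^2+r)^2}{\kappa^2q^2}\Big)=ik+O(q+r^{1/3}).$$

The zone has length $O(\kappa^{-1}\ln(1/r))$, and $\int q\,d\tau=O(\kappa)$. So the derivative of the transition map is again the free rotation plus $O(\kappa)$, and $x-\tau=o(1)$. By (8), the zone ends at

$$\kappa\tau=\ln(4\kappa^2r^{-3/4})+o(1).\tag{16}$$

*Lower zone: $q\le r^{3/4}$.* Here $Z^s=O(r^{3/2})$, so the deviation equals $Z$ up to a negligible error. Put $\kappa q=\alpha\cosh\chi$, $p=\alpha\sinh\chi$ and $\zeta=Z/r$.

We have $\mathcal E_3=O(r^{9/4})$, while $p'-\kappa^2q$ and $g_+$ are $O(r^{3/2})$. Hence

$$\alpha=|Z|\big(1+O(r^{1/4})\big),\qquad\chi'=\frac{\kappa(qp'-p^2)}{\alpha^2}=\kappa\big(1+O(r^{1/4})\big),$$

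$$\frac{d\zeta}{d\chi}=\frac{ik}\kappa\zeta+O(r^{1/4}/\kappa).$$

The remainders keep these bounds under differentiation in $\zeta$ and $\chi$, because the corresponding derivatives of $q$ and $p$ are $O(q)$.

The minimum of $q$ is at $\chi=0$, and the ends of the zone satisfy $\alpha\cosh\chi=\kappa r^{3/4}$. Up to a $C^1$ error $O(r^{1/6})$, the transition map is thus

$$\zeta\mapsto\zeta e^{2ik\chi_*/\kappa},\qquad\chi_*=\ln\frac{2\kappa r^{3/4}}{|Z|}.$$

Its derivative is $O(1/\kappa)$.

Adding $\chi_*$ to (16) gives (14). Composing the transition maps gives (15). ∎

*Proof of Theorem 3.* Start from $a=2\delta\ne0$. The upper and middle estimates do not depend on $\varepsilon$. In the lower zone put $p=-\alpha\cosh\chi$ and $\kappa q=-\alpha\sinh\chi$. The same calculation shows that $q$ passes through zero and reaches $-r^{3/4}$ with $|Z|=2r(1+o(1))$.

Now apply the middle estimate along $\Gamma^-$. There $|p|\asymp\nu|q|$ and $|q|\lesssim\nu^2$, so $\nu$ replaces $\kappa$ in the denominators. Since $\int|q|\,d\tau=O(1/R)$, the deviation stays below $5r$ up to $q\approx-4/R^2$. Both branches of the unstable manifold therefore reach an amplitude independent of $\kappa$. ∎

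### B. Proof of Theorem 2

If $\delta\equiv0$, the velocities fill an interval and (a), (b) hold. Otherwise the zeros of $\delta$ in $\kappa>0$ are isolated. On an interval without zeros we may assume $\delta>0$, changing the sign of $y$ if necessary.

Follow $\Gamma$ through its successive maxima:

$$a_1=2\delta,\qquad a_{j+1}=\Phi(a_j)=2\delta+b_j,\qquad\rho_j=\frac{|a_j|}{2\delta}.$$

Lemma 4 applies as long as $\rho_1,\dots,\rho_j\in[1,3/2]$. Put $\theta=(k/\kappa)\ln(4\kappa^3/\delta)$. For continuous choices of the arguments,

$$\arg Z_{\min,j}=\arg a_j+\theta-\frac k\kappa\big(\ln\rho_j+o(1)\big),\tag{17}$$

$$\arg b_j=\arg a_j+2\theta-\frac{2k}\kappa\big(\ln\rho_j+o(1)\big).\tag{18}$$

The errors are uniform in $j$. By reversibility, $\Gamma$ is a soliton

- with $2j$ humps if $\operatorname{Re}Z_{\min,j}=0$;
- with $2j+1$ humps if $\delta+\operatorname{Re}b_j=0$.

The profile and spacing in (a) then follow from (8) and Lemmas 2 and 4.

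**Two humps.** By Lemma 2, $\theta\ge c\kappa^{-2}$, and $\theta\to\infty$ at every zero of $\delta$. So $\arg Z_{\min,1}$ crosses odd multiples of $\pi/2$ at arbitrarily small $\kappa$.

For a non-exceptional branch, $\delta\ne0$ for all small $\kappa$ and

$$\arg Z_{\min,1}=\pi\Omega\kappa^{-2}+O(\kappa^{-1}|\ln\kappa|).$$

This continuous function takes each large value $\pi(l+\frac12)$. Together with (5), this proves (c).

**Nested intervals.** Say that a closed interval of $\kappa$ has *level $j$* if $\rho_1,\dots,\rho_j\in[1,3/2]$ on it and $\arg b_j$ maps it onto $[2\pi l,2\pi l+\pi]$ for some integer $l$.

There are intervals $I_1\subset[\sigma,2\sigma]$ of level one with $\sigma$ arbitrarily small. If zeros of $\delta$ accumulate at $0$, take $I_1$ near one of them. Otherwise $\arg b_1\ge c\kappa^{-2}$ has unbounded increments over dyadic intervals, which again gives $I_1$. By (18), $\theta$ varies by only $o(1/\sigma)$ on $I_1$.

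Let $I\subset I_1$ have level $j$. Since $|b_j|>\delta$, the quantity $\delta+\operatorname{Re}b_j$ changes sign on $I$. Thus $I$ contains a soliton with $2j+1$ humps.

On $I$, the function $\rho_{j+1}=|1+b_j/2\delta|$ takes a value at least $2-o(1)$ and a value at most $\frac12+o(1)$. Choose a subinterval $J$ that it maps onto $[1,3/2]$.

On $J$ we have $\operatorname{Im}a_{j+1}\ge0$, so $\arg a_{j+1}$ varies by at most $\pi$. By (17) and (18), both $\arg Z_{\min,j+1}$ and $\arg b_{j+1}$ vary by at least $c/\sigma$. Hence $J$ contains a soliton with $2j+2$ humps.

For the same reason, $J$ contains $P=\lfloor c'/\sigma\rfloor$ intervals of level $j+1$ with distinct values of $l$. The constant $c'>0$ does not depend on $j$ or $\sigma$. Induction proves (a).

**Dimension.** Keep $P$ subintervals at each step. Put $\Lambda=C/\sigma$, with $C$ from (15).

The returns to $\Sigma$ are transversal. So $\partial_\kappa\Phi$ is bounded on the compact set $\kappa\in I_1$, $2\delta\le|a|\le3\delta$, and $|b|$ is bounded below there. The chain rule gives

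$$\Big|\frac{d}{d\kappa}\arg b_{j+1}\Big|\le C_1\Lambda^{j+1}\quad\text{on }J,$$

where $C_1$ depends on $I_1$ but not on $j$. Between two chosen subintervals of $J$ this argument changes by at least $\pi$. Distinct chosen intervals of level $j$ are therefore at least $c_1\Lambda^{-j}$ apart.

Put the uniform product measure on infinite nested chains of chosen intervals. Different chains have disjoint intersections. So only countably many chains have an intersection of positive length, and these have measure zero. Every other chain shrinks to a point. That point lies in the closure of the soliton values of $\kappa$, because each interval of the chain contains such a value.

We obtain a probability measure on this closure. A set of diameter less than $c_1\Lambda^{-j}$ meets at most one chosen interval of level $j$, so its mass is at most $P^{1-j}$. Every small set $Y$ thus has mass at most $C_2(\operatorname{diam}Y)^{\ln P/\ln\Lambda}$.

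By the mass distribution principle [13], such a bound forces the Hausdorff dimension to be at least its exponent,

$$\frac{\ln P}{\ln\Lambda}=\frac{\ln\lfloor c'/\sigma\rfloor}{\ln(C/\sigma)}.$$

This tends to one as $\sigma\to0$. Since $\kappa\mapsto U$ is a diffeomorphism for small $\kappa>0$, (b) follows. ∎

### C. The GP approximation

Here $K>0$, so Theorem 2 applies to the fermion branch whenever $s\ne0$ and the sound velocities differ.

Both conditions hold for every repulsive boson-fermion interaction, $\Upsilon_{bf}<0$. Indeed, $H_{bf}>0$ makes the larger root simple and lets us take $e_b,e_f>0$. Moreover $U_+^2M_{ff}\ge H_{ff}>0$ and $F_{fff}=-H_{ff}/3n_{0f}$, so (4) gives $s>0$. The humps are then depressions of both concentrations.

For equal masses $K$ is proportional to $M$, and (12) becomes

$$U^2\simeq U_+^2-\frac{U_+^2-U_-^2}{l}.$$

In a stable mixture these solitons move faster than the Landau velocity $U_-$ of the model, yet they emit no radiation. The conclusion of [1] that the GP approximation has no soliton on this branch concerns $U>U_+$. Ours have $U<U_+$.

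Each $N$-hump soliton above was obtained from a sign change of $y'$ at a nondegenerate extremum of $q$, over a compact interval of $\kappa$. Such a sign change survives small changes of all constants, including $\lambda$. Thus, for each $N$, the nonconservative equations of [1] also have exact $N$-hump solitons on an open set of interaction constants around almost every GP mixture.

## V. The boson branch

Here $\Omega$ has the sign of $-d\det K$. If $K>0$, Theorem 1 gives the ordinary subsonic soliton at every velocity just below $U_-$.

For the new type, $d<0$, the single-humped soliton exists if $\det K<0$. For almost all mixtures this condition is also necessary. If instead $K$ is negative definite, Theorem 2 gives multi-hump solitons just above $U_-$ in the conservative model. That model therefore has small solitons of the new type on the boson branch in both cases.

The table collects the results for almost all mixtures and small $\kappa>0$.

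| Matrix $K$ | Fermion branch | Boson branch |
|---|---|---|
| positive definite | multi-hump | single-humped |
| indefinite, $d>0$ | single-humped | no small soliton |
| indefinite, $d<0$ | no small soliton | single-humped |
| negative definite | single-humped | multi-hump |

The single-humped entries, and the absence of single-humped solitons in the other cells, hold in all three families. The entries "multi-hump" and "no small soliton" are proved for $\lambda=0$.

## VI. Conclusion

For almost all mixtures, the sign of $\Omega$ decides whether the KdV soliton continues to an exact solution. On the fermion branch, the soliton of [1] requires the conditions (11), which restrict the boson-boson interaction as well as the fermion-fermion one.

In the conservative model with $K>0$, including the GP approximation, the fermion branch generically carries exact solitons with any number $N\ge2$ of humps. The two-hump velocities follow (12), and the closure of the set of all soliton velocities has full Hausdorff dimension.

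The case $K>0$ is also the physically safer one. If $d<0$, then $K$ has a negative eigenvalue, and the uniform state of the truncated equations is unstable to short waves. We have not studied the dynamical stability of the solitons or identified the exceptional null set.

## References

1. K. V. Zezyulin, P. A. Andreev and L. S. Kuz'menkov, arXiv:1205.1161.
2. P. A. Andreev, K. V. Antipin and M. I. Trukhanova, arXiv:2003.12547.
3. A. M. Kamchatnov, Y. V. Kartashov, P.-É. Larré and N. Pavloff, Phys. Rev. A **89**, 033618 (2014).
4. A. de Laire and E. Le Quiniou, arXiv:2311.08918.
5. S. López-Martínez, arXiv:2508.19216.
6. A. R. Champneys, B. A. Malomed, J. Yang and D. J. Kaup, Physica D **152–153**, 340 (2001).
7. E. Lombardi, *Oscillatory Integrals and Phenomena Beyond All Algebraic Orders*, Lecture Notes in Math. 1741 (Springer, 2000).
8. A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations **4**, 95 (1992).
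9. D. C. Calvo and T. R. Akylas, Physica D **101**, 270 (1997).
10. T. Jézéquel, P. Bernard and E. Lombardi, arXiv:1401.1509.
11. I. Baldomá, M. Giralt and M. Guardia, arXiv:2312.13819; I. Baldomá, M. J. Capiński, M. Giralt and M. Guardia, arXiv:2312.13138.
12. M. D. Kruskal and H. Segur, Stud. Appl. Math. **85**, 129 (1991).
13. K. Falconer, *Fractal Geometry: Mathematical Foundations and Applications* (Wiley, 1990), Sec. 4.1.
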